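\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\proc}[1]{\medbreak\noindent\textit{#1}\ }
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A stochastically unstable deformation of the Cat Map]{An example of a stochastically unstable smooth deformation of the Cat Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $C^\infty$ diffeomorphism of $\T$, topologically conjugate to the Cat Map, whose SRB measure is not stochastically stable. This measure is Bernoulli, has non-zero Lyapunov exponents, and has a $C^\infty$ density that vanishes at a single point. For a large class of non-degenerate noises, including uniform and Gaussian additive noise, the zero-noise limit is a point mass.
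\end{abstract}
\maketitle

\section*{Introduction.}

A chaotic map has many invariant measures, and there are two classical ways to select the one that is observed. The first is to follow the orbit of a Lebesgue typical point, which leads to SRB measures. The second, proposed by Kolmogorov, is to add noise of size $\eps$, take a stationary measure $\mu_\eps$ of the resulting Markov chain, and let $\eps\to0$. An SRB measure is \emph{stochastically stable} if it is the limit of $\mu_\eps$. How far the two selections agree is a basic problem of smooth ergodic theory; see \cite{ER,Viana,Young2}.

They agree for uniformly hyperbolic attractors \cite{Kifer,Young1}. They also agree for large classes of interval maps \cite{BY,BaV,Shen}, for H\'enon-like attractors \cite{BeV}, and for non-uniformly expanding maps under extra hypotheses on the random orbits \cite{AA}. Ara\'ujo and Tahzibi \cite{AT1,AT2} studied maps on the boundary of hyperbolicity. For intermittent circle maps with an absolutely continuous invariant probability, they showed that every zero-noise limit is a convex combination of that measure and the point mass at the neutral fixed point. Shen and van Strien \cite{SvS} then proved that the point mass does not appear. More recently, Qi, Shen and Yi \cite{QSY} proved for flows that a physical measure with a positive, mildly regular density is stochastically stable.

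The failures known to us for transitive chaotic maps come from a defect of the map or of the noise. Either the map is only piecewise smooth \cite{Keller,BK}, or the noise is degenerate or is designed to create a sink. The example closest to ours is due to Yarmola \cite{Yarmola}. There the Cat Map is perturbed by noise of a fixed size, acting along a specially bent family of curves, and all initial distributions collapse onto a segment. This leaves the following question.

\emph{Suppose a transitive $C^\infty$ diffeomorphism has a mixing SRB measure with non-zero Lyapunov exponents that describes Lebesgue almost every orbit. Must this measure be the zero-noise limit for ordinary non-degenerate noise?}

We show that the answer is no, already on $\T$ and even for a measure with a $C^\infty$ density. A single diffeomorphism works for all unbiased, uniformly non-degenerate noises with exponential tails, and the stationary measures converge to a point mass as $\eps\to0$, with no passage to a subsequence. The construction moves Yarmola's bend from the noise into the map and repeats it at a sequence of scales. The example has one neutral fixed point, and we make no claim about typical diffeomorphisms.

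\section{General Idea.}

\subsection{Settings.}

Let $m$ be Lebesgue measure on $\T=\R^2/\mathbb Z^2$. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ be the Cat Map and $p=0$ its fixed point. We use orthonormal coordinates in which $A(u,v)=(u/\lambda,\lambda v)$, where $\lambda=\frac{3+\sqrt5}{2}$, and we put $\chi=\log\lambda$.

A \emph{noise} is a family of probability measures $Q^\eps_z$ on $\R^2$, defined for small $\eps>0$ and Borel in $z\in\T$. It perturbs a map $f$ into the Markov chain
$$Z_{n+1}=f(Z_n)+\xi_{n+1},$$
where, given the past, $\xi_{n+1}$ has law $Q^\eps_{f(Z_n)}$.

\proc{Definition.} A noise is \emph{admissible} if there is $K\ge1$ such that for all $z$ and $\eps$:
\begin{itemize}
\item (N1) $Q_z^\eps$ dominates $K^{-1}\eps^{-2}$ times Lebesgue measure on $B(0,\eps/K)$;
\item (N2) $|\int\xi\,dQ^\eps_z(\xi)|\le K\eps^2$;
\item (N3) $\int e^{|\xi|/(K\eps)}\,dQ^\eps_z(\xi)\le K$.
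\end{itemize}

\proc{Remark.} The uniform distribution on $B(0,\eps)$ and the centered Gaussian with covariance $\eps^2\,\mathrm{Id}$ are admissible. Stationary probability measures exist whenever $Q_z^\eps$ is weakly continuous in $z$. We will not need their uniqueness.
\medbreak

\subsection{Smooth invariant measures on $\T$.}

We first locate where an example can be found. The next proposition is a discrete-time relative of the result of \cite{QSY}. It is not used later.

\begin{prop}\label{prop:positive}
Let a $C^1$ diffeomorphism $g$ of $\T$ preserve an ergodic probability measure $\mu$ whose density $\rho$ is $C^2$ and everywhere positive. Let $Q^\eps_z$ be the law of $\eps\xi$, where $\xi$ has mean zero and a bounded, compactly supported density. Then the stationary measures converge weakly to $\mu$.
\end{prop}

\begin{proof}
Let $\vartheta_\eps$ be the density of $\eps\xi$. A stationary measure has a bounded density $a=\vartheta_\eps*w$, where $w/\rho=(a/\rho)\circ g^{-1}$. Hence $\int w^2/\rho=\int a^2/\rho$. The function $R=\vartheta_\eps*(w^2)-a^2$ is non-negative, and Taylor's formula gives
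$$\int\frac R\rho=\int w^2(z)\Big(\E\frac1{\rho(z+\eps\xi)}-\frac1{\rho(z)}\Big)dz\le C\eps^2\|w\|_2^2 .$$
On the other hand,
$$\int R=\sum_{n\in\mathbb Z^2}|\hat w(n)|^2\big(1-|\hat\vartheta_1(\eps n)|^2\big)\ge c\sum_n|\hat w(n)|^2\min(1,\eps^2|n|^2).$$
So for a large fixed $M$ and all $\eps\le1/M$, the modes $|n|>M$ carry at most half of $\|w\|_2^2$. Since $|\hat w(n)|\le1$, we get $\|a\|^2_2\le\|w\|_2^2\le2(2M+1)^2$. Every zero-noise limit is therefore absolutely continuous. It is also $g$-invariant, so it equals $\mu$.
\end{proof}

Our main result is that one zero of the density is enough to reverse this conclusion.

\begin{theo}\label{thm:main}
There is a $C^\infty$ diffeomorphism $f$ of $\T$, fixing $p$ and equal to $A$ outside an arbitrarily small neighborhood of $p$, with the following properties.
\begin{enumerate}
\item $f$ is topologically conjugate to $A$ and is a $C^\infty$ limit of Anosov diffeomorphisms.
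\item $f$ preserves a probability measure $\mu$ whose density is $C^\infty$ and is positive on $\T\setminus\{p\}$. This measure is Bernoulli and has one positive and one negative Lyapunov exponent. In particular, it is an SRB measure whose basin has full Lebesgue measure.
\item For every admissible noise, any stationary probability measures $\mu_\eps$ converge weakly to the point mass at $p$ as $\eps\to0$. In fact, for every neighborhood $U$ of $p$ and all small $\eps$,
$$\mu_\eps(\T\setminus U)\le\exp\Big(-\exp\big(\tfrac14\sqrt{\log(1/\eps)}\,\big)\Big).$$
\end{enumerate}
\end{theo}

\proc{Remark.} We will have $Df(p)=\mathrm{Id}$, so $\int\log\|(Df)^{\pm1}\|\,d\mu_\eps\to0$. For additive noise it follows that both Lyapunov exponents of the random system tend to zero.
\medbreak

The mechanism is taken from \cite{Yarmola}. Cover a neighborhood of a saddle by bell-shaped curves whose peaks lie on the unstable axis. Near that axis the dynamics moves a point to a higher curve, but on the flanks it moves the point to a lower one. Noise along the curves keeps the point on the flanks, so the point drifts down.

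We change coordinates so that the curves become horizontal lines and their peaks form a very thin vertical channel. Deterministic orbits find the channel and leave through it. Any non-degenerate noise of a suitable size makes them miss it, and they are trapped for a very long time. (A narrow escape route that is missed by noise also appears in Scheutzow's examples of stabilization \cite{Scheutzow}.) We call this change of coordinates a \emph{kink}. Being a conjugacy, it does not affect the ergodic properties of the map.

One kink works only for a limited range of $\eps$, so we need infinitely many. We place them near a fixed point where the Cat Map has been slowed down as in Katok's construction \cite{Katok}. The motion there is slow enough for the result to be $C^\infty$.

In section 2 we build one kink and prove, under provisional assumptions, that it traps the chain. In section 3 we construct $f$, verify those assumptions, and show that the chain finds the trap much faster than it leaves it. Constants $C,c>0$ may depend on $K$, $f$ and $U$, but never on $\eps$ or on the parameters $\delta$ and $k$ below.

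\section{Local Analysis}

Fix $C^\infty$ functions $\alpha,\beta:\R\to[0,1]$. We require that $\alpha=1$ on $[-1,1]$ and $\alpha=0$ outside $[-2,2]$, and that $\beta$ is non-decreasing with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. For small $\delta>0$ put $\Lambda=\log(1/\delta)$ and
$$S(x)=\alpha(x/5)\log\frac{200}{x^2+\delta^2},\qquad b(y)=(y+6)\,\beta(y+6)\,\alpha\Big(\frac y{4\Lambda}\Big).$$
Let $\mathcal E_t$ be the flow of $\dot x=x\,\alpha(\delta^4x)$ on $\R$. For $\zeta=(x,y)\in\R^2$ define
$$\Theta_1(x,y)=\big(x,\ y+\beta(y)\alpha(\delta y)S(x)\big),\qquad\Theta_2(x,y)=\big(\mathcal E_{b(y)}(x),\ y\big).$$
The kink is $\Theta=\Theta_2\circ\Theta_1$. Let $V=(V_1,V_2)=\Theta^*\partial_y$ be the pull-back of the unit vertical vector field.

\begin{lemma}\label{lemma:kink}
For small $\delta$, the map $\Theta$ is a $C^\infty$ diffeomorphism of $\R^2$, and:
\begin{enumerate}
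\item[(a)] $\Theta$ is the identity outside $\{|\zeta|\le\delta^{-5}/2,\ y\ge-6\}$;
\item[(b)] the derivatives of order $j\ge1$ of $\Theta$ and $\Theta^{-1}$ are bounded by $\delta^{-C_j}$;
\item[(c)] on $[-5,5]^2$ we have $V_1=-x$ and $|V_2|\le1$, with
$$V_2=1\ \text{ for }y\le0,\qquad V_2=\frac{\delta^2-x^2}{\delta^2+x^2}\ \text{ for }y\ge1;$$
\item[(d)] on the strip $\Sigma=\{|x|\le5,\ y\le0\}$ we have $V=(-b'(y)x,1)$, and this field does not depend on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le S\le3\Lambda$ and $0\le b\le9\Lambda$. The $y$-derivative of the second component of $\Theta_1$ is at least $1-C\delta\Lambda\ge\frac12$. So $\Theta_1$ is a diffeomorphism, and direct and implicit differentiation give (b) for $\Theta_1^{\pm1}$. The function $x\alpha(\delta^4x)$ is bounded by $2\delta^{-4}$, and each of its derivatives is bounded uniformly in $\delta$. Gronwall's inequality for times $|t|\le9\Lambda$ then gives (b) for $\Theta_2^{\pm1}$. The two maps are supported in $[-10,10]\times[0,2/\delta]$ and $[-2\delta^{-4},2\delta^{-4}]\times[-6,8\Lambda]$, which gives (a).

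On $[-5,5]^2$ put $t=y+\beta(y)S(x)$, so that $-5\le t\le5+3\Lambda$. Then $b(t)=t+6$ and $|x|e^{t+6}\le\delta^{-4}$. Hence $\Theta(x,y)=(xe^{t+6},t)$. Along $V$ we have $\dot t=1$, and $xe^t$ is constant. Therefore
$$\dot x=-x,\qquad\dot y=\frac{1+\beta(y)\,xS'(x)}{1+\beta'(y)S(x)},\qquad\text{where }xS'(x)=-\frac{2x^2}{x^2+\delta^2}.$$
This gives (c). On $\Sigma$ we have $\Theta(x,y)=(xe^{b(y)},y)$ and $b(y)=(y+6)\beta(y+6)$, which gives (d).
\end{proof}

\proc{Remark.} In the coordinates $(x,e^t)$ the field $V$ is a linear saddle, and a line $y=\mathrm{const}\ge1$ is the bell-shaped curve $e^t=200e^y/(x^2+\delta^2)$. Thus $e^y$ plays the role of the \emph{level} in \cite{Yarmola}.
\medbreak

\subsection{Assumptions.}

Let $\Omega=(-4,4)^2$ and $\Omega_0=[-1,1]\times[-2,0]$. Consider Markov chains $\zeta_{n+1}=F(\zeta_n)+\eta_{n+1}$ on $\R^2$, with a step size $\tau>0$ and a noise size $\sigma>0$. We assume that as $\delta\to0$, uniformly for $\zeta_n=\zeta\in\Omega$:
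\begin{itemize}
\item (A1) $F(\zeta)=\zeta+\tau\,(V(\zeta)+o(1))$;
\item (A2) the conditional law of $\eta_{n+1}$ has mean $o(\tau)$ and satisfies (N1) and (N3) with $\sigma$ in place of $\eps$;
\item (A3) $\tau\le\delta^2$ and $\delta^{1/2}\le\sigma^2/\tau\le3\delta^{1/2}$.
\end{itemize}

\begin{prop}\label{prop:local}
Assume (A1)--(A3) and let $\kappa=\delta^{-1/4}$. If $\delta$ is small and $\zeta_0\in\Omega_0$, then with probability at least $\frac12$ we have $\zeta_n\in\Omega$ for all $n\le e^\kappa$.
\end{prop}

\proc{Idea of Proof.} To each side of $\Omega$ we attach a level function that has negative drift near that side. At the top, the level function has a sharp ridge along the channel, so that horizontal noise lowers it. We then exponentiate the levels, as in \cite{Hajek}.

\subsection{Drift of the levels.}

\proc{Definition.} The \emph{levels} of $(x,y)$ are
$$W_1=y-\tfrac1{16}\sqrt{x^2+\delta^2},\qquad W_2=-y,\qquad W_3=x,\qquad W_4=-x.$$
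They are concave and $2$-Lipschitz on $\R^2$. For one step of the chain from $\zeta$, write $\Delta_i=W_i(F(\zeta)+\eta)-W_i(\zeta)$.
\medbreak

\begin{lemma}\label{lemma:drift}
If $\delta$ is small, $\zeta\in\Omega$ and $W_i(\zeta)\ge2$, then $\E\Delta_i\le-\tau/4$.
\end{lemma}

\begin{proof}
For $i=2,3,4$ the level is linear, and Lemma \ref{lemma:kink}(c) gives $\E\Delta_i\le-\tau+o(\tau)$.

Let $i=1$, so that $y\ge2$. Put $\zeta'=F(\zeta)$. By concavity,
$$R=W_1(\zeta')+\nabla W_1(\zeta')\cdot\eta-W_1(\zeta'+\eta)\ge0 .$$
Since $|V_1|\le4$ and $\E\eta=o(\tau)$,
$$\E\Delta_1\le\tau\big(V_2(\zeta)+\tfrac14+o(1)\big)-\E R .$$
If $|x|\ge2\delta$, then $V_2\le-\frac35$ and we are done.

Suppose $|x|<2\delta$. By (A3), both $\tau$ and $\sigma$ are $o(\delta)$. When $|\eta|\le\sigma/K$, the segment from $\zeta'$ to $\zeta'+\eta$ therefore lies in $\{|x|\le3\delta\}$, where
$$-\partial_x^2W_1=\frac{\delta^2}{16(x^2+\delta^2)^{3/2}}\ge\frac c\delta .$$
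So (N1) gives $\E R\ge c\sigma^2/\delta\ge c\tau\delta^{-1/2}$. As $V_2\le1$, this proves the lemma.
\end{proof}

\subsection{Exit time.}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\zeta\in\Omega$. We have $|\Delta_i|\le C\tau+2|\eta|$, and $\kappa\tau$, $\kappa\sigma$ and $\kappa\sigma^2/\tau$ all tend to zero. The inequality $e^t\le1+t+t^2e^{|t|}$ and (N3) give
$$\E e^{\kappa\Delta_i}\le1+\kappa\,\E\Delta_i+C\kappa^2(\tau^2+\sigma^2)=1+\kappa\,\E\Delta_i+o(\kappa\tau).$$
The right side is always at most $2$. By Lemma \ref{lemma:drift} it is at most $1$ when $W_i(\zeta)\ge2$. Hence $L=\sum_{i=1}^4e^{\kappa W_i}$ satisfies
$$\E L(F(\zeta)+\eta)\le L(\zeta)+4e^{2\kappa}\qquad\text{for }\zeta\in\Omega.$$
Moreover, $L\le4e^{2\kappa}$ on $\Omega_0$ and $L\ge e^{7\kappa/2}$ outside $\Omega$. Stop the chain when it leaves $\Omega$. By Markov's inequality, it has left by time $n$ with probability at most $4(n+1)e^{-3\kappa/2}$. For $n=\lfloor e^\kappa\rfloor$ this tends to zero.
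\end{proof}

\section{Global Analysis}

We obtain $f$ from $A$ in three steps.

\textbf{Slowing down.} Fix an arbitrarily small $R_0<1/20$. Let $\psi:[0,\infty)\to[0,1]$ be continuous and non-decreasing, positive and $C^\infty$ on $(0,\infty)$, with
$$\psi(t)=\exp\big(-(\log(1/t))^{1/3}\big)\text{ near }0,\qquad\psi(t)=1\text{ for }t\ge R_0.$$
On the disk $|z|\le3R_0$, where $z=(u,v)$, let $G$ be the time-one map of the $C^1$ field
\begin{equation}\label{eq:slow}
(\dot u,\dot v)=\chi\,\psi(|z|)\,(-u,v).
\end{equation}
Elsewhere let $G=A$. In unit time $|z|$ changes by a factor of at most $\lambda<3$, so the two definitions agree near $|z|=3R_0$. Thus $G$ is a $C^1$ diffeomorphism of $\T$, and it is $C^\infty$ away from $p$. It preserves the finite measure $\nu=\psi^{-1}m$, because the field $(-u,v)$ is divergence free. Along \eqref{eq:slow} the product $uv$ is constant and $|v|$ is non-decreasing. An orbit that stays in $|z|\le R_0$ for all positive times lies on the $u$-axis.

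\textbf{Flattening.} Let $\phi$ be a homeomorphism of $[0,\infty)$ that is a $C^\infty$ diffeomorphism of $(0,\infty)$, with $\phi(t)=(\log(1/t))^{-1/3}$ near $0$ and $\phi(t)=t$ for $t\ge R_0$. Put $\Phi(z)=\phi(|z|)z/|z|$, and let $Y$ be the push-forward of \eqref{eq:slow} by $\Phi$. In polar coordinates on a small disk $r\le r_0$, with $\theta$ measured from the $u$-axis, $Y$ is given by
\begin{equation}\label{eq:Y}
\dot r=-\tfrac13\chi\,r^4e^{-1/r}\cos2\theta,\qquad\dot\theta=\chi\,e^{-1/r}\sin2\theta .
\end{equation}
It has the first integral $I=e^{-2/r^3}\sin2\theta$, and
\begin{equation}\label{eq:DY}
\|DY\|\le Cr^{-1}e^{-1/r},\qquad\frac d{dt}\log\tan\theta=2\chi e^{-1/r}\quad(0<\theta<\pi/2).
\end{equation}

\textbf{Inserting the kinks.} Let $p_k$ be the point with $r=1/k$ and $\theta=\pi/4$. The vector $Y(p_k)$ is perpendicular to the diagonal and has length $s_k=\chi e^{-k}/k$. Put
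$$\delta_k=e^{-\sqrt k},\qquad\ell_k=e^{-k^{2/3}},\qquad\tau_k=s_k/\ell_k=e^{-k+o(k)}.$$
The \emph{kink coordinates} at $p_k$ are given by the similarity
$$T_k(x,y)=p_k+\ell_k\Big(x\,\frac{p_k}{|p_k|}+y\,\frac{Y(p_k)}{s_k}\Big).$$
Let $B_k$ be the disk of radius $\ell_k\delta_k^{-5}$ about $p_k$. Choose $k_0$ so large that for $k\ge k_0$ this radius is less than $k^{-10}$, Lemma \ref{lemma:kink} applies to $\delta_k$, and the disks $\pm B_k$ are disjoint and lie in $r<r_0/2$. Define $h=T_k\Theta^{-1}T_k^{-1}$ on $B_k$, with $\delta=\delta_k$. Define $h(z)=-h(-z)$ on $-B_k$, and let $h$ be the identity elsewhere. Finally, put
$$H=h\circ\Phi,\qquad f=H\circ G\circ H^{-1},\qquad\mu=H_*\nu/\nu(\T).$$

The map $H$ is a homeomorphism of $\T$ and a $C^\infty$ diffeomorphism of $\T\setminus\{p\}$. The map $f$ commutes with $z\mapsto-z$. It equals $A$ outside $|z|\le3R_0$, and inside this disk it is the time-one map of $X=h_*Y$.

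By \eqref{eq:DY}, in kink coordinates on $B_k$ we have $Y=\tau_k(\partial_y+e_k)$ with $\|e_k\|_{C^1}\le Ck^2\ell_k\delta_k^{-5}$. This bound tends to zero faster than any power of $\delta_k$. So Lemma \ref{lemma:kink}(a),(b) give
\begin{equation}\label{eq:model}
X=\tau_k\,(V+o(1))\quad\text{in the $C^1$ norm, in kink coordinates on $B_k$.}
\end{equation}

\subsection{The unperturbed dynamics.}

\begin{prop}\label{prop:det}
The map $f$ is a $C^\infty$ diffeomorphism with $Df(p)=\mathrm{Id}$, and it satisfies (1) and (2) of Theorem \ref{thm:main}.
\end{prop}

The arguments follow Katok \cite{Katok} and Lewowicz \cite{Lewowicz}. We include them because our choices of $\psi$ and $H$ are different. For a tangent vector $w=(w_u,w_v)$ put $q(w)=w_v^2-w_u^2$. Let $\psi_*(z)=\psi(\mathrm{dist}(z,p)/\lambda)$.

\begin{lemma}\label{lemma:cone}
If $q(w)\ge0$, then $q(DG(z)w)\ge\lambda^{2\psi_*(z)}q(w)$. If $w\ne0$ and $\psi_*(z)>0$, then $q(DG(z)w)>q(w)$. The same holds for $G^{-1}$ and $-q$.
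\end{lemma}

\begin{proof}
Along the variational equation of \eqref{eq:slow},
$$\frac d{dt}q(w)=2\chi\Big(\psi(|z|)|w|^2+\psi'(|z|)\frac{\langle z,w\rangle^2}{|z|}\Big)\ge2\chi\,\psi(|z|)\,|w|^2 .$$
Use $|w|^2\ge|q(w)|$ and integrate over unit time, forward or backward. Where $G=A$, the same computation applies with $\psi=1$.
\end{proof}

Call a regular $C^1$ curve $\gamma$ in $\R^2$ \emph{steep} if $q(\gamma')\ge0$. Along a steep curve $v$ is strictly monotone, and we call its total change the \emph{height} of $\gamma$. The height is at least $\int\sqrt{q(\gamma')}$, and it bounds the variation of $u$. Let $\tilde G$ be the lift of $G$ that fixes $0$. It maps steep curves to steep curves.

\begin{lemma}\label{lemma:conj}
There is a homeomorphism $\Pi$ of $\T$ with $\Pi G=A\Pi$ and $\Pi(p)=p$. It has a lift $\tilde\Pi$ such that $\tilde\Pi-\mathrm{id}$ is bounded.
\end{lemma}

\begin{proof}
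Since $G$ is homotopic to $A$ and fixes $p$, Franks' theorem \cite{Franks} gives a continuous surjection $\Pi$ with all these properties except possibly injectivity, and with $\tilde\Pi\tilde G=A\tilde\Pi$. If $\tilde\Pi z=\tilde\Pi z'$, then $\tilde G^nz-\tilde G^nz'$ is bounded for $n\in\mathbb Z$.

Suppose $z\ne z'$ and $q(z-z')\ge0$, and let $\gamma$ be the segment joining these points. If the orbit of a point of $\gamma$ converges to $p$ in $\T$, then one of its lifted iterates lies on a horizontal line through a lattice point. Each $\tilde G^n\gamma$ is steep, so there are only countably many such points. For all other points, the sum of $\psi_*$ along the forward orbit diverges, and $q(D\tilde G^n\gamma')\to\infty$ by Lemma \ref{lemma:cone}. By Fatou's lemma the height of $\tilde G^n\gamma$ tends to infinity, a contradiction. If $q(z-z')<0$, argue with $G^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
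\textbf{Smoothness.} On $\pm B_k$, each derivative of $Y$ is at most $e^{-k+o(k)}$, and each derivative of $h^{\pm1}$ is at most $e^{o(k)}$. Together with \eqref{eq:Y}, this bounds each derivative of $X$ by $e^{-(1-o(1))/r}$ as $r\to0$. So $X$ is $C^\infty$ and vanishes to infinite order at $p$. Near $p$ the density of $\Phi_*\nu$ is $3r^{-5}\exp(1/r-2/r^3)$. The same reasoning shows that the density of $\mu$ is $C^\infty$. It is positive away from $p$.

\textbf{Part (1).} The conjugacy is $\Pi H^{-1}$. For the approximation, take $j$ large and replace $\psi$ by
$$\psi_j(t)=c_j+(1-c_j)\,\beta(j\phi(t)-1)\,\psi(t),\qquad0<c_j<1 .$$
This function is positive, non-decreasing and constant near $0$. The resulting map $G_j$ is $C^\infty$, and by the proof of Lemma \ref{lemma:cone} it strictly increases $q$ on every non-zero vector. A diffeomorphism that strictly increases a continuous non-degenerate quadratic form is Anosov \cite{Lewowicz}.

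Define a $C^\infty$ diffeomorphism $H_j$ in the same way as $H$, but keep only the kinks with $k\le2j$, and make $\phi$ linear near $0$ without changing it where $\phi\ge1/(3j)$. On $|z|\le3R_0$, the Anosov map $H_jG_jH_j^{-1}$ is the time-one map of
$$(1-c_j)\,\beta(j|h^{-1}z|-1)\,X+c_j\,(H_j)_*\big(\chi(-u,v)\big).$$
The cut-off equals $1$ for $r\ge3/j$, and its derivatives are at most $e^{o(j)}$. The derivatives of $X$ on $r\le3/j$ are at most $e^{-j/3+o(j)}$. So if $c_j\to0$ fast enough, these fields converge to $X$ in $C^\infty$.

\textbf{Part (2).} The forward and backward Birkhoff averages of $\psi_*$ are positive $\nu$-almost everywhere. By Lemma \ref{lemma:cone}, $G$ has one positive and one negative exponent almost everywhere. Almost every orbit returns infinitely often to a compact subset of $\T\setminus\{p\}$, on which $DH$ and its inverse are bounded. So $(f,\mu)$ has the same exponents.

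We now use two known theorems. First, an absolutely continuous invariant probability of a $C^2$ diffeomorphism with non-zero exponents has at most countably many ergodic components. Each is a finite cycle of sets on which the corresponding power of the map is Bernoulli, and the normalized restrictions to these sets are SRB measures of that power \cite{Pesin,Ledrappier}. Second, a transitive $C^2$ diffeomorphism of a closed surface has at most one SRB measure \cite{RRTU}. Every power of $f$ is transitive by part (1). Hence there is one component, its cycle has length one, and $\mu$ is Bernoulli. Since $\mu$ is equivalent to $m$, its basin has full Lebesgue measure.
\end{proof}

\subsection{Return rates to the trap.}

Fix an admissible noise and an open neighborhood $U$ of $p$. Given a small $\eps$, let $k\ge k_0$ be the least integer with $s_k\ell_k\delta_k^{1/2}\le\eps^2$. From now on we drop the index from $s_k,\ell_k,\delta_k,\tau_k,T_k$. The ratio of consecutive terms of $s_k\ell_k\delta_k^{1/2}$ tends to $e^{-1}$, so
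\begin{equation}\label{eq:eps}
\delta^{1/2}s\ell\le\eps^2\le3\delta^{1/2}s\ell,\qquad k=(2+o(1))\log(1/\eps).
\end{equation}

\begin{prop}\label{prop:return}
If $\eps$ is small and $Z_0\notin U$, then the chain visits $T\Omega_0\cup(-T\Omega_0)$ within $e^{3k}$ steps with probability at least $\exp(-Ce^{k^{2/5}})$.
\end{prop}

The route has two parts. The first leads to the local stable manifold of $p$. It is short enough that we can pay a constant factor in probability at every step. The second leads along that manifold to the kink. It takes exponentially many steps in $k$, so there we confine the chain only to a wide tube. We begin with the two ways of following an orbit.

\begin{lemma}\label{lemma:steps}
There are $c_0\in(0,\frac12)$ and $c>0$ with the following property. If $\mathrm{dist}(f(z_n),z_{n+1})\le\eps/(3K)$ for $0\le n<N$ and $Z_0=z_0$, then $\mathrm{dist}(Z_N,z_N)\le c_0\eps$ with probability at least $c^N$.
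\end{lemma}

\begin{proof}
Choose $c_0$ with $c_0(1+\sup\|Df\|)\le1/(3K)$. If $Z_n$ is within $c_0\eps$ of $z_n$, then $B(z_{n+1},c_0\eps)\subset B(f(Z_n),\eps/K)$. Apply (N1) at each step.
\end{proof}

The next lemma is a discrete version of a standard barrier argument for parabolic equations; compare \cite{KS}. In it, $f$ and the chain are lifted to $\R^2$.

\begin{lemma}\label{lemma:tube}
There are $t_*$ and $C$, depending only on $K$, with the following property. Let $z_0,\dots,z_N$ be an orbit of $f$, and let $t_*\le t_n\le\eps^{-2}$ with $|t_{n+1}-t_n|\le1$. Suppose that $\|Df-\mathrm{Id}\|\le1/t_n$ on $B(z_n,\eps\sqrt{t_n})$ for $n<N$. If $|Z_0-z_0|\le\eps/2$, then
$$\mathbb P\big(|Z_n-z_n|<\eps\sqrt{t_n}\text{ for all }n\le N\big)\ge\tfrac12\exp\Big(-C\sum_{n<N}\frac1{t_n}\Big).$$
\end{lemma}

\begin{proof}
Put $w_n=(Z_n-z_n)/(\eps\sqrt{t_n})$ and $a_n=1-|w_n|^2$. Condition on the past up to time $n$ and suppose $a=a_n>0$. Write $t=t_n$ and $d=a_{n+1}-a_n$. The hypotheses give
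$$w_{n+1}=w_n+\frac{\xi_{n+1}}{\eps\sqrt{t_{n+1}}}+O(1/t).$$
By (N2), (N3) and $\eps\le t^{-1/2}$, the middle term has mean and second moment $O(1/t)$. Hence $\E d\ge-C_1/t$. We will use the inequality
$$(a+d)_+^2\ge a^2+2ad+d_+^2,$$
which is an equality for $d\ge0$ and follows from convexity for $d<0$.

If $|w_n|<\frac12$, then $a>\frac34$, and so $\E(a+d)_+^2\ge(1-3C_1/t)a^2$.

Suppose $|w_n|\ge\frac12$. By (N1), with probability at least $c$ the vector $\xi_{n+1}$ lies within $\eps/(4K)$ of $-\eps w_n/(2K|w_n|)$. In that case $d\ge c/\sqrt t$, provided $t_*$ is large. Thus $\E d_+^2\ge c_1/t$, and
$$\E(a+d)_+^2\ge a^2+\frac{c_1-2C_1a}t\ge\Big(1-\frac{C_1^2}{c_1t}\Big)a^2 .$$

In both cases $\E(a_{n+1})_+^2\ge e^{-C/t_n}a_n^2$. Iterate this on the event that all previous $a_n$ are positive. The lemma follows because $a_0^2\ge\frac12$ and $a_N\le1$.
\end{proof}

Now we describe the first part of the route.

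\begin{lemma}\label{lemma:first}
There is $r_1\in(0,r_0/2)$, depending on $U$, such that the following holds for small $\eps$. For every $z\notin U$ there are $z'\in B(f(z),\eps/(3K))$ and $1\le n\le e^{k^{2/5}}$ such that $f^n(z')$ is within $C\eps^2$ of the set
$$J=\{(u,0):r_1\le|u|\le r_0/2\}.$$
\end{lemma}

\begin{proof}
Choose $d>0$ such that $\phi(d)<r_0/2$ and the compact set $H^{-1}f(\T\setminus U)$ is at distance more than $2d$ from $p$. Let $\gamma$ be a vertical segment of length $c\eps$ through $H^{-1}f(z)$. Since $H$ is smooth away from $p$, we can choose $c$, independently of $z$, so that $H(\gamma)\subset B(f(z),\eps/(3K))$.

Let $N_1=\lfloor e^{k^{2/5}}\rfloor$. We claim that the $G$-orbit of some point of $\gamma$ enters $B(p,\eps)$ by time $N_1$. Suppose not. Then along all these orbits
$$\psi_*\ge\psi(\eps/\lambda)\ge\psi_0:=e^{-k^{1/3}}.$$
Lift $\gamma$ to $\R^2$ and put $n_1=\lfloor N_1/2\rfloor$. By Lemma \ref{lemma:cone}, the steep curve $\tilde G^{n_1}\gamma$ has height at least $c\eps\lambda^{n_1\psi_0}$, which tends to infinity.

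Let $M=\sup|\tilde\Pi-\mathrm{id}|$ and take a subarc $\gamma_1$ of height $2M+2$. The curve $\tilde\Pi\gamma_1$ has diameter at most $C$, and its $v$-coordinate covers an interval of length at least $2$. Take a point of this curve at the middle of that interval, and a lattice point within distance $1$ of it. The curve crosses the horizontal line through the lattice point at distance at most $C$ from the lattice point. So some $z''\in G^{n_1}\gamma$ satisfies $\mathrm{dist}(A^j\Pi z'',p)\le C\lambda^{-j}$ for all $j\ge0$.

By continuity of $\Pi^{-1}$, there is $j_0$, independent of $\eps$ and $z$, such that $G^jz''\in B(p,R_0)$ for all $j\ge j_0$. These points lie on the $u$-axis. Their distance to $p$ shrinks by a factor of at least $\lambda^{\psi_0}$ per step until it is less than $\eps$. This takes at most $Ck/\psi_0=o(N_1)$ steps, a contradiction. The claim is proved.

An orbit given by the claim starts outside $B(p,d)$. Let $(u,v)$ be its position when it enters $B(p,d)$ for the last time before it first reaches $B(p,\eps)$. Then $d/\lambda\le|(u,v)|\le d$. Since $|v|$ does not decrease and $uv$ is constant afterwards, we have $|v|\le\eps$ and $|uv|\le\eps^2$. Hence $|u|\ge d/3$ and $|v|\le3\eps^2/d$. Apply $H$ to this orbit and take $r_1=\phi(d/3)$.
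\end{proof}

For the second part, let $\Gamma$ be the trajectory of $X$ that passes through $T(0,-1)$ at time $0$. By \eqref{eq:model} and Lemma \ref{lemma:kink}(d), in kink coordinates
\begin{equation}\label{eq:Gamma}
\Gamma(t)=(0,-1+\tau t)+o(1)\qquad\text{uniformly for }-30/\tau\le t\le1 .
\end{equation}
Let $z^\flat$ be the point of this arc with $y=-7$. Let $\Gamma^-$ be the backward trajectory of $Y$ from $z^\flat$ to the circle $r=r_0/2$. At $z^\flat$ we have $r=1/k+O(\ell)$ and $0<\pi/4-\theta=O(k\ell)$. Consequently
\begin{equation}\label{eq:I}
I=e^{-2k^3+o(1)}\quad\text{on }\Gamma^-.
\end{equation}
Going backward along $\Gamma^-$, the radius $r$ increases and $\theta$ decreases within $(0,\pi/4)$.

\begin{lemma}\label{lemma:second}
For small $\eps$ the following hold.
\begin{enumerate}
\item[(a)] The point of $\Gamma^-$ that precedes $z^\flat$ by time $t\ge0$ is at distance at least $\min(\ell+st/2,\ k^{-3}/3)$ from the support of $h$. In particular, $\Gamma^-\subset\Gamma$.
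\item[(b)] If an arc of $\Gamma^-$ takes time $t$ and ends at radius $r$, then $te^{-1/r}\le2k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The disks $-B_j$ lie in the opposite quadrant, at distance at least $c/k$ from $\Gamma^-$. Comparing radii shows that the disks $B_j$ with $j>k$ are at distance at least $ck^{-2}$. For $j<k$, comparing radii gives the same bound on the part of $\Gamma^-$ where $1/r\ge k-\frac12$. On the remaining part, \eqref{eq:I} gives $\theta=o(1)$, so the distance to $B_j$ is at least $c/k$.

In $B_k$, the support of $h$ lies in $\{y\ge-6\}$, so it reaches at most $6\ell$ below the diagonal. The point $z^\flat$ is $7\ell$ below the diagonal. On $B(p_k,k^{-3})$ we have $|Y-Y(p_k)|\le Cs/k$ by \eqref{eq:DY}. While the backward trajectory is in this disk, its distance to the diagonal is therefore at least $7\ell+st/2$. When it leaves the disk, that distance is at least $k^{-3}/2$. The distance equals $r\sin(\pi/4-\theta)$, so it keeps increasing afterwards.

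(b) On $\Gamma^-$ we have $I/2\le\tan\theta\le1$. Since $r$ decreases in forward time, \eqref{eq:DY} gives $2\chi te^{-1/r}\le\log(2/I)\le2k^3+1$. As $\chi>0.9$, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:return}]
Apply Lemma \ref{lemma:first} to $Z_0$. The resulting orbit ends within $C\eps^2$ of a point $(u_*,0)\in J$. The reflection $z\mapsto-z$ commutes with $f$ and preserves (N1)--(N3), so we may assume $u_*>0$.

Let $z_0$ be the point of $\Gamma^-$ with $r=u_*$. By \eqref{eq:I}, it is within $Ce^{-2k^3}=o(\eps)$ of $(u_*,0)$. Put $z_n=f^n(z_0)$, and let $N$ be the integer for which $z_N\in\Gamma([0,1))$. By \eqref{eq:Gamma} and Lemma \ref{lemma:second}(b),
$$k^6<5/\tau\le N\le Ck^3e^k .$$
Form a pseudo-orbit that starts at $Z_0$, follows the orbit from Lemma \ref{lemma:first} with its last point replaced by $z_0$, and continues with $z_1,\dots,z_{k^6}$. By Lemma \ref{lemma:steps}, the chain ends within $\eps/2$ of $z_{k^6}$ with probability at least $\exp(-Ce^{k^{2/5}})$.

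For $k^6\le n\le N$ we apply Lemma \ref{lemma:tube} with
$$t_n=k+k^{-5}\min(n,N-n).$$
Put $\rho_n=\eps\sqrt{t_n}$. By \eqref{eq:eps} and $sk\le\ell$, we have $\rho_n^2\le3\delta^{1/2}\ell\,(\ell+s(N-n))$. Since $sN\le Ck^2$, it follows that
\begin{equation}\label{eq:rho}
\rho_n=o\big(\ell+s(N-n)\big)\qquad\text{and}\qquad\rho_n=o(k^{-3}),
\end{equation}
uniformly in $n$. By Gronwall's inequality, the hypothesis on $Df$ holds if $\|DX\|\le1/(2t_n)$ on the $2\rho_n$-neighborhood of the arc of $\Gamma$ from $z_n$ to $z_{n+1}$. We check this in two cases.

\textbf{Far from the kink: $N-n\ge20/\tau$.} The arc lies in $\Gamma^-$ and precedes $z^\flat$ by time at least $(N-n)/2$. By Lemma \ref{lemma:second}(a) and \eqref{eq:rho}, we have $X=Y$ on the neighborhood. Moving by $2\rho_n$ from the arc changes $1/r$ by $o(1)$. So \eqref{eq:DY} and Lemma \ref{lemma:second}(b) give $\|DX\|\le Ck^4/n$. Since $n\ge k^6$, we have $t_n\le2nk^{-5}$. Hence $t_n\|DX\|\le C/k$.

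\textbf{Near the kink: $N-n<20/\tau$.} By \eqref{eq:Gamma} and \eqref{eq:rho}, the neighborhood lies in $B_k\cap T\Sigma$. There $\|DX\|\le C\tau$ by \eqref{eq:model} and Lemma \ref{lemma:kink}(d). Hence $t_n\|DX\|\le C(k\tau+k^{-5})\to0$.

Finally,
$$\sum_n\frac1{t_n}\le2\sum_{j=0}^N\frac{k^5}{k^6+j}\le Ck^5\log N\le Ck^6 .$$
So with conditional probability at least $e^{-Ck^6}$, the chain arrives within $\eps\sqrt k=o(\ell)$ of $z_N$. By \eqref{eq:Gamma} it is then in $T\Omega_0$. The total number of steps is at most $1+e^{k^{2/5}}+N\le e^{3k}$.
\end{proof}

\subsection{Stationary measures.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Proposition \ref{prop:det}. To prove (3), lift the chain to $\R^2$ and write it in kink coordinates, where the noise has size $\sigma=\eps/\ell$.

Assumption (A3) follows from \eqref{eq:eps}, since $\sigma^2/\tau=\eps^2/(s\ell)$ and $\tau=e^{-k+o(k)}$. The mean of the noise is at most $K\eps^2/\ell=K\ell\sigma^2=o(\tau)$, which gives (A2). Assumption (A1) follows from \eqref{eq:model}, because on $[-5,5]^2$ the field $V$ is bounded and has Lipschitz constant at most $\delta^{-C}=o(1/\tau)$. The same holds at $-p_k$. Thus Proposition \ref{prop:local} applies with $\kappa=e^{\sqrt k/4}$. For small $\eps$ we also have $\pm T\Omega\subset U$.

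Start the chain with distribution $\mu_\eps$. Put $N_-=\lfloor e^{3k}\rfloor$ and $N_+=\lfloor e^\kappa\rfloor$, and consider the events
$$E_n=\{Z_n\notin U\}\cap\{Z_j\in U\text{ for all }n+N_-\le j\le n+N_+\}.$$
Since $e^{k^{2/5}}=o(\kappa)$, Propositions \ref{prop:return} and \ref{prop:local} and the strong Markov property give
$$\mathbb P(E_n)\ge e^{-\kappa/4}\mu_\eps(\T\setminus U).$$
If $E_n$ and $E_{n'}$ both occur and $0\le n<n'\le N_+$, then $n'-n<N_-$. So at most $N_-$ of the events $E_0,\dots,E_{N_+}$ occur. Taking expectations,
$$\mu_\eps(\T\setminus U)\le e^{\kappa/4}\frac{N_-}{N_++1}\le e^{3k-3\kappa/4}\le e^{-\kappa/2}.$$
By \eqref{eq:eps}, we have $\kappa/2\ge\exp\big(\frac14\sqrt{\log(1/\eps)}\,\big)$ for small $\eps$. This proves (3).
\end{proof}

\end{document}
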